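\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathsf{e}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ad}{\operatorname{Ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Uniqueness of embedding]{Intertwining and the uniqueness of embedding problem for L\'evy semigroups on locally compact groups}
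\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{L\'evy processes on groups; convolution semigroups; uniqueness of embedding; intertwining relationship; nilpotent Lie groups; sub-Laplacian}
\subjclass[2020]{60B15; 60G51; 43A05; 22E25; 47D07}

\begin{abstract}
We ask whether a L\'evy process on a locally compact group $G$ is determined by its law at time one. This is the uniqueness of embedding problem, which has been open for simply connected nilpotent Lie groups, including the Heisenberg group. We prove that uniqueness holds exactly when $G$ is abelian and all its compact elements have order at most two. The counterexamples come from an intertwining relationship between distinct L\'evy semigroups, built from Fourier multipliers along a cyclic subgroup. On non-abelian nilpotent groups we identify two sharp thresholds for uniqueness: the jump intensity $\pi$, and a Carleman condition on the tails of the L\'evy measure. We also show that uniqueness fails for sub-Laplacians on Carnot groups perturbed by jumps with a Schwartz density.
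\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An infinitely divisible law on $\R^d$ is the time-one law of exactly one L\'evy process, see \cite[Chapter~2]{Sato}. This is why a L\'evy process can be recovered from observations at integer times, and why limit theorems for sums of identically distributed independent variables come with a functional version. On a locally compact group $G$ the correspondence raises two questions. The first is whether an infinitely divisible measure $\mu$ can be \emph{embedded} in a continuous convolution semigroup $(\mu_t)_{t\ge0}$ with $\mu_1=\mu$. This was proved for connected nilpotent Lie groups in \cite{BM} and for connected linear Lie groups in \cite{DM}, see also \cite{DGS}. The second question, and the only one considered here, is whether such a semigroup is unique:
\begin{align}\label{eq:problem}
\text{does } \mu_1=\nu_1 \text{ imply that } \mu_t=\nu_t \text{ for all } t\ge0\,?
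\end{align}

For finite groups, \eqref{eq:problem} holds only when every element has order at most two, a result that goes back to B\"oge \cite{Boge}. It holds on abelian groups without non-trivial compact subgroups, see \cite[Section~3.5]{Heyer}. The main test case has been the class of simply connected nilpotent Lie groups, which have no non-trivial compact subgroups and a bijective exponential map. On these groups uniqueness is known for several classes of semigroups. Stable and semistable semigroups were treated in \cite{DG,Nobel}. Gaussian semigroups were treated by Baldi \cite{Baldi} in step $2$ and by Pap \cite{Pap} in any step. Neuenschwander \cite{Neu08} proved uniqueness when one of the two semigroups is Gaussian, and when both are Poisson and one jump law is determined by its moments. We refer to \cite{Neu96,HS,Neu08} for accounts of the general problem. To the best of our knowledge it has remained open, even on the three-dimensional Heisenberg group.

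We answer \eqref{eq:problem} for all locally compact groups. Theorem~\ref{thm:class} states that uniqueness holds on $G$ if and only if
\begin{align*}
G \text{ is abelian and every compact element of } G \text{ has order at most two}.
\end{align*}
In particular it fails on the Heisenberg group, on every other non-abelian nilpotent group, on the affine group and on non-abelian free groups. The only connected groups on which it holds are the groups $\R^d$.

Our method comes from the work of Gordina and Sarkar \cite{GS} on L\'evy semigroups on step $2$ Carnot groups. They use Fourier analysis to isolate parts of a semigroup on which it acts as a Euclidean multiplier, and they intertwine semigroups with different L\'evy measures by convolution operators, which shows that their L\'evy-Ornstein-Uhlenbeck generators are isospectral. We use the same two steps to obtain a stronger coincidence than equality of spectra. Suppose that two L\'evy semigroups satisfy
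\begin{align}\label{eq:intro_intertwining}
\mu_t*\Lambda=\Lambda*\nu_t, \quad t\ge0,
\end{align}
for an invertible signed measure $\Lambda$. If $\Lambda$ commutes with $\mu_1$ but not with the whole semigroup, then \eqref{eq:problem} fails. We arrange this as follows.
\begin{enumerate}
\item\label{it:intro1} Fourier multipliers along a cyclic subgroup give a complex measure $n$ on which a signed generator acts as a scalar $\alpha$ from the left and as a scalar $\beta$ from the right, with $\alpha-\beta=2\pi\ii$. We take $\Lambda$ to be the convolution exponential of a multiple of $n+\overline n$.
\item\label{it:intro2} We add to the generator a large positive jump measure whose frequencies along the subgroup are disjoint from those of $n$. This does not affect \eqref{it:intro1}, and it makes both semigroups in \eqref{eq:intro_intertwining} positive.
\end{enumerate}
The role of $2\pi\ii$ is familiar from logarithms in Banach algebras \cite{Hille} and from finite Markov chains with a common skeleton \cite{Speakman,Cuthbert}. For finite chains one can use spectral projections, while a simply connected nilpotent group carries no non-trivial idempotent measure, see Lemma~\ref{lem:idempotent}. The point of \eqref{it:intro1} is that no projection is needed. Step \eqref{it:intro2} is related to the classical examples of distinct characteristic functions that agree on an interval, see \cite[Chapter~XV]{Feller}.

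The construction is flexible enough to show where uniqueness ends. Let $G$ be a non-abelian simply connected nilpotent Lie group. In Theorem~\ref{thm:intensity} we prove that a Poisson semigroup of intensity at most $\pi$ is determined by its time-one law among all L\'evy semigroups, and that $\pi$ cannot be increased. In Theorem~\ref{thm:tails} we prove that, for a regular weight $\theta$, integrability of $e^{\theta(|g|)}$ with respect to the large jumps guarantees uniqueness if and only if
\begin{align*}
\int_1^\infty\frac{\theta(r)}{r^2}\,dr=\infty.
\end{align*}
The sufficiency of this condition rests on the moment method used in \cite{Pap,Neu08}. Its necessity shows that the method cannot be pushed to heavier tails. We also find that measures with several embeddings are dense among the embeddable ones, and that a limit theorem on $G$ need not have a functional version. Finally, Theorem~\ref{thm:carnot} gives absolutely continuous counterexamples whose diffusion part is any prescribed sub-Laplacian on a Carnot group.

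Sections~\ref{sec:notation} and~\ref{sec:prelim} fix the notation and collect what we need about convolution semigroups and multipliers. The intertwining relationship is established in Section~\ref{sec:intertwining} and applied to general groups in Section~\ref{sec:class}. Section~\ref{sec:nilpotent} contains the two thresholds, and Section~\ref{sec:carnot} deals with sub-Laplacians. A standard fact about moments is proved in Appendix~\ref{sec:appendix}.

\section{Notation}\label{sec:notation}

Throughout, $G$ is a locally compact Hausdorff group with identity $\id$. An element of $G$ is \emph{compact} if it lies in a compact subgroup. We write $M(G)$ for the Banach algebra of finite complex Radon measures on $G$ under convolution, with the total variation norm $\|\cdot\|$. The point mass at $g$ is $\delta_g$, and $\delta:=\delta_\id$. For $\mu\in M(G)$ we denote by $|\mu|$ its variation and by $\overline\mu$ its complex conjugate, and we put
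\begin{align*}
\mu(f):=\int_Gf\,d\mu,\qquad \Exp(\mu):=\sum_{k=0}^\infty\frac{\mu^{*k}}{k!},\qquad T_\mu f(g):=\int_Gf(gh)\,\mu(dh).
\end{align*}
The operators $T_\mu$ act on the space $C_0(G)$ of continuous complex functions vanishing at infinity. The map $\mu\mapsto T_\mu$ is injective, and $T_\mu T_\nu=T_{\mu*\nu}$. The domain of an operator $L$ is $\mathcal D(L)$.

The unit circle $\T$ carries its normalized Haar measure, and $I_\varepsilon:=\{e^{\ii s}:|s|\le\varepsilon\}$. Derivatives on $\T$ are taken with respect to arc length. The letter $C$ denotes constants that may change from line to line.

\section{Preliminaries}\label{sec:prelim}

\subsection{L\'evy semigroups}

\begin{definition}
A \emph{L\'evy semigroup} on $G$ is a weakly continuous family $(\mu_t)_{t\ge0}$ of probability measures such that $\mu_0=\delta$ and $\mu_s*\mu_t=\mu_{s+t}$. We call it \emph{determined} if every L\'evy semigroup $(\nu_t)_{t\ge0}$ with $\nu_1=\mu_1$ coincides with it. The group $G$ has the \emph{unique embedding property} if all L\'evy semigroups on $G$ are determined.
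\end{definition}

The operators $T_{\mu_t}$ form a strongly continuous contraction semigroup on $C_0(G)$, whose generator $L$ we call the generator of $(\mu_t)$. If $\eta\in M(G)$ is positive, then $L+T_\eta-\eta(G)$ generates the L\'evy semigroup given by the Dyson series
\begin{align}\label{eq:dyson}
e^{-t\eta(G)}\sum_{k=0}^\infty\ \int\limits_{\substack{t_0,\dots,t_k\ge0\\ t_0+\dots+t_k=t}}\mu_{t_0}*\eta*\mu_{t_1}*\dots*\e?ta*\mu_{t_k}\,dt_1\cdots dt_k.
\end{align}
For $L=0$ this is the \emph{Poisson semigroup} $e^{-t\eta(G)}\Exp(t\eta)$ with \emph{jump measure} $\eta$. Its \emph{intensity} is $\eta(G\setminus\{\id\})$. Adding a multiple of $\delta$ to $\eta$ does not change the semigroup.

A simply connected nilpotent Lie group is always taken to be connected. We identify it with its Lie algebra $\mathfrak g$ through $\exp$, and we fix a Euclidean norm $|\cdot|$ on $\mathfrak g$. By Hunt's theorem \cite{Hunt}, see also \cite[Theorem~1.1]{Liao}, L\'evy semigroups on such a group are in bijection with triples $(\sigma,v,\Pi)$. Here $\sigma$ is a nonnegative definite matrix, $v\in\mathfrak g$, and the \emph{L\'evy measure} $\Pi$ satisfies $\Pi(\{0\})=0$ and $\int\min(1,|h|^2)\,\Pi(dh)<\infty$. For $f\in C_c^\infty(G)$ one has $f\in\mathcal D(L)$ and $Lf(g)=\mathcal A(f(g\,\cdot))$, where
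\begin{equation}\label{eq:hunt}
\begin{aligned}
\mathcal Af={}&\sum_{j,k}\sigma_{jk}\partial_j\partial_kf(0)+\langle v,\nabla f(0)\rangle\\
&+\int_G\left(f(h)-f(0)-\langle h,\nabla f(0)\rangle\mathbf 1_{\{|h|\le1\}}\right)\Pi(dh).
\end{aligned}
\end{equation}

\subsection{Fourier multipliers along a cyclic subgroup}

For $x\in G$ and $\phi\in C^\infty(\T)$ with $\phi(z)=\sum_j\widehat\phi(j)z^j$, we define
\begin{align*}
\phi[x]:=\sum_{j\in\Z}\widehat\phi(j)\,\delta_{x^j}\in M(G),\qquad \phi^\sharp(z):=\overline{\phi(\overline z)}.
\end{align*}
Then $\phi[x]*\psi[x]=(\phi\psi)[x]$ and $\overline{\phi[x]}=\phi^\sharp[x]$. By the Cauchy-Schwarz inequality,
\begin{align}\label{eq:wiener}
\|\phi[x]\|\le\|\phi\|_\infty+2\|\phi'\|_{L^2(\T)}.
\end{align}
For a nondecreasing function $w:[0,\infty)\to[0,\infty)$, let $A_w$ be the space of all $\phi\in C^\infty(\T)$ with $\sum_j|\widehat\phi(j)|e^{w(|j|)}<\infty$. This space is stable under rotations, under $\sharp$, and under convolution with integrable functions. The next lemma is a version of Ingham's construction \cite{Ingham}. Outside Section~\ref{sec:nilpotent} we use it with $w=0$.

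\begin{lemma}\label{lem:bump}
Suppose that $\int_1^\infty w(r)r^{-2}dr<\infty$, and let $\varepsilon>0$. There is a probability density $\rho\in A_w$ supported in $I_\varepsilon$ with $\widehat\rho\ge0$. In particular, $\rho[x]\ge\delta$ for every $x\in G$.
\end{lemma}

\begin{proof}
Let $w_1(r)=w(r)+\sqrt r$ and $r_k=\inf\{r\ge1:w_1(r)\ge k\}$ for $k\ge1$. Then
\begin{align*}
\sum_k\frac1{r_k}=\int_1^\infty\#\{k:r_k<r\}\frac{dr}{r^2}\le\int_1^\infty\frac{w_1(r)}{r^2}\,dr<\infty.
\end{align*}
Choose $k_0$ with $\sum_{k>k_0}6/r_k\le\varepsilon$. Let $u$ be the law of $\exp(\ii\sum_{k>k_0}U_k)$, where the $U_k$ are independent and uniform on $[-3/r_k,3/r_k]$. Its Fourier coefficients are real, and for $j\ne0$
\begin{align*}
|\widehat u(j)|\le\prod_{k>k_0}\min\left(1,\frac{r_k}{3|j|}\right)\le3^{k_0+1-w_1(|j|)},
\end{align*}
because $r_k\le|j|$ whenever $k\le w_1(|j|)$. Thus $u$ has a density in $A_w$, and $\rho=u*u$ has the required properties. The last assertion holds since $\widehat\rho(0)=1$.
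\end{proof}

\section{L\'evy semigroups with a common time-one law by intertwining}\label{sec:intertwining}

All our counterexamples on groups without compact elements, and most of the others, are instances of the following result.

\begin{theorem}\label{thm:intertwining}
Let $L$ be the generator of a L\'evy semigroup on $G$. Let $a,R,n\in M(G)$ with $a$ real, $R\ge\delta$ and $0<\|n\|\le1/8$, and assume the following.
\begin{enumerate}[leftmargin=*]
\item\label{it:ann} $R*n=n*R=0$.
\item\label{it:eigen} $T_n$ maps $C_0(G)$ into $\mathcal D(L)$, and there are $\alpha,\beta\in\C$ with $\alpha-\beta=2\pi\ii$ such that
\begin{align*}
(L+T_a)T_n=\alpha T_n\ \text{ on } C_0(G),\qquad T_n(L+T_a)=\beta T_n\ \text{ on }\mathcal D(L).
\end{align*}
\end{enumerate}
Define the real measures
\begin{align*}
N=n+\overline n,\quad V=2\pi\ii(n-\overline n),\quad b_s=\int_0^s\Exp(-rN)*V*\Exp(rN)\,dr,
\end{align*}
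and let $m\in M(G)$ satisfy $m\ge|a|+|b_s|$ for all $s\in[-1,1]$. Then the measures
\begin{align}\label{eq:eta_s}
\eta_s=R*m*R+a+b_s,\quad s\in[-1,1],
\end{align}
are positive and have the same mass. The L\'evy semigroups $(\mu^s_t)_{t\ge0}$ generated by $L+T_{\eta_s}-\eta_s(G)$ are pairwise distinct, they satisfy
\begin{align}\label{eq:intertwining}
\mu_t^0*\Exp(sN)=\Exp(sN)*\mu_t^s,\quad t\ge0,
\end{align}
and $\mu_1^s=\mu_1^0$ for all $s\in[-1,1]$.

If in addition $n*n=n*\overline n=0$, then $b_s=sV$, and $\mu^s_t\ne\mu_t^{s'}$ whenever $s\ne s'$ and $t$ is not an integer.
\end{theorem}

\begin{remark}\label{rem:m}
One can always take $m=|a|+\Exp(|N|)*|V|*\Exp(|N|)$. If $n*n=n*\overline n=0$, any $m\ge|a|+4\pi|n|$ will do. The bound on $\|n\|$ is only a normalization, since the hypotheses \eqref{it:ann} and \eqref{it:eigen} are linear in $n$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:intertwining}]
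Let $\kappa=R*m*R$. Since $R\ge\delta$, we have $\kappa\ge m$, and so $\eta_s\ge0$. Taking total masses in \eqref{it:ann} gives $n(G)=0$. Hence $b_s(G)=0$, and $\gamma:=\eta_s(G)$ does not depend on $s$.

Put $A=L+T_a+T_\kappa$, and let $S_t=e^{\gamma t}T_{\mu_t^0}$ be the semigroup generated by $A$. By \eqref{it:ann} we have $\kappa*n=n*\kappa=0$. Therefore $AT_n=\alpha T_n$ on $C_0(G)$ and $T_nA=\beta T_n$ on $\mathcal D(L)$, which gives
\begin{align}\label{eq:eigen}
S_tT_n=e^{t\alpha}T_n,\qquad T_nS_t=e^{t\beta}T_n.
\end{align}
As $A$ commutes with complex conjugation, the same identities hold with $\overline n,\overline\alpha,\overline\beta$ in place of $n,\alpha,\beta$. Since $\alpha$ and $\beta$ are not both real, it follows that
\begin{align}\label{eq:nonreal}
\text{no nonzero complex multiple of } n \text{ is a real measure}.
\end{align}
In particular $V\ne0$.

We have $AT_N-T_NA=T_V$ on $\mathcal D(L)$, and $T_N$ is bounded from $C_0(G)$ into $\mathcal D(L)$ with the graph norm. Hence the group $\Lambda_s=e^{sT_N}$ preserves $\mathcal D(L)$, and $s\mapsto\Lambda_sf$ is differentiable in the graph norm for $f\in\mathcal D(L)$. For such $f$,
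\begin{align*}
\frac d{ds}\Lambda_{-s}A\Lambda_sf=\Lambda_{-s}T_V\Lambda_sf,\qquad\text{so that}\qquad\Lambda_{-s}A\Lambda_s=A+T_{b_s}=L+T_{\eta_s}.
\end{align*}
Consequently $e^{\gamma t}T_{\mu^s_t}=\Lambda_{-s}S_t\Lambda_s$, which is \eqref{eq:intertwining}. Since $e^\alpha=e^\beta$, \eqref{eq:eigen} and its conjugate show that $S_1$ commutes with $T_N$, and hence with $\Lambda_s$. This proves that $\mu_1^s=\mu_1^0$.

For $|r|\le1$ we have $\|rN\|\le1/4$, and therefore
\begin{align*}
\|\Exp(-rN)*V*\Exp(rN)-V\|\le(e^{1/2}-1)\|V\|<\|V\|.
\end{align*}
Thus $b_s\ne b_{s'}$ for $s\ne s'$, and the generators are distinct.

Finally, suppose that $n*n=n*\overline n=0$. By conjugation, all products of two measures from $\{n,\overline n\}$ vanish. Then $b_s=sV$ and $\Lambda_s=I+sT_N$, and \eqref{eq:eigen} yields
\begin{align*}
\mu_t^s=\mu^0_t+2se^{-\gamma t}\Re\left((e^{t\alpha}-e^{t\beta})\,n\right).
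\end{align*}
If $t\notin\Z$, then $e^{t\alpha}\neq e^{t\beta}$, and the real part above is nonzero by \eqref{eq:nonreal}.
\end{proof}

\section{Groups with the unique embedding property}\label{sec:class}

We can now answer \eqref{eq:problem}.

\begin{theorem}\label{thm:class}
For a locally compact group $G$ the following are equivalent.
\begin{enumerate}[leftmargin=*]
\item\label{it:c1} $G$ has the unique embedding property.
\item\label{it:c2} Distinct Poisson semigroups on $G$ have distinct time-one laws.
\item\label{it:c3} $G$ is abelian, and $x^2=\id$ for every compact element $x\in G$.
\end{enumerate}
If $G$ has a non-central element of infinite order, then some probability measure on $G$ is the time-one law of a continuum of Poisson semigroups.
\end{theorem}

\begin{corollary}
A connected locally compact group has the unique embedding property if and only if it is isomorphic to some $\R^d$. A torsion-free discrete group has this property if and only if it is abelian.
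\end{corollary}

\begin{remark}
The arguments below for abelian groups and for compact elements follow classical lines, compare \cite{Boge,Heyer}. The new assertion is that commutativity is necessary.
\end{remark}

The following lemma is the only place where non-commutativity is used in the proof.

\begin{lemma}\label{lem:offdiagonal}
Let $x\in G$ have infinite order, and let $xy\ne yx$. There are distinct points $z_0,w_0\in\T\setminus\{\pm1\}$ such that $\phi[x]*\delta_y*\psi[x]\ne0$ for all nonnegative $\phi,\psi\in C^\infty(\T)$ with $\phi(z_0)\psi(w_0)>0$.
\end{lemma}

\begin{proof}
The set $\Sigma=\{(j,k)\in\Z^2:x^jyx^k=y\}$ is a subgroup of $\Z^2$. Let $\omega$ be the normalized Haar measure of its annihilator in $\T^2$, so that $\int z^jw^k\,\omega(dz,dw)=\mathbf 1_\Sigma(j,k)$. Then
\begin{align}\label{eq:mass}
(\phi[x]*\delta_y*\psi[x])(\{y\})=\sum_{(j,k)\in\Sigma}\widehat\phi(j)\widehat\psi(k)=\int_{\T^2}\phi(z)\psi(w)\,\omega(dz,dw).
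\end{align}
Since $x$ has infinite order, $\Sigma$ meets the coordinate axes only at the origin. Hence both marginals of $\omega$ are the Haar measure of $\T$. Since $(1,-1)\notin\Sigma$, the measure $\omega$ is not carried by the diagonal. The set of pairs $(z,w)$ with $z\ne w$ and $z,w\notin\{\pm1\}$ therefore has positive $\omega$-measure, and it contains a point $(z_0,w_0)$ of $\supp\omega$. For this point the right-hand side of \eqref{eq:mass} is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We begin with the last assertion. Let $x$ be non-central of infinite order, choose $y$ with $xy\ne yx$, and take $z_0,w_0$ from Lemma~\ref{lem:offdiagonal}. The set $\{z_0,\overline w_0\}$ is disjoint from its conjugate. So there is $h_0\in C^\infty(\T)$ equal to $\pi\ii$ near this set and to $0$ near its conjugate. The function $h=h_0+h_0^\sharp$ equals $\pi\ii$ near $z_0$ and $-\pi\ii$ near $w_0$, and $a=h[x]$ is real.

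Choose nonnegative $\phi,\psi\in C^\infty(\T)$ with $\phi(z_0)\psi(w_0)>0$, whose supports avoid $1$ and are so small that $h\phi=\pi\ii\phi$ and $h\psi=-\pi\ii\psi$. By Lemma~\ref{lem:bump} there is $\rho$ with $\rho\phi=\rho\psi=0$ and $R:=\rho[x]\ge\delta$. The measure $n=\phi[x]*\delta_y*\psi[x]$ is nonzero and satisfies
\begin{align*}
R*n=n*R=0,\qquad a*n=\pi\ii\,n,\qquad n*a=-\pi\ii\,n.
\end{align*}
After rescaling $n$, Theorem~\ref{thm:intertwining} applies with $L=0$ and gives a continuum of Poisson semigroups with the same time-one law.

Clearly \eqref{it:c1} implies \eqref{it:c2}. Assume \eqref{it:c2}, and suppose that $x^2\ne\id$ for a compact element $x$. The closed subgroup $K$ generated by $x$ is compact and abelian, and it has a character $\chi$ with $\chi\ne\overline\chi$. If $\omega_K$ is its normalized Haar measure, then $\omega_K$, $\chi\omega_K$ and $\overline\chi\omega_K$ are idempotents that annihilate each other. Hence $a=2\pi\ii(\chi-\overline\chi)\omega_K$ is a nonzero real measure of mass zero, which commutes with $\omega_K$ and satisfies $\Exp(a)=\delta$ and $|a|\le4\pi\omega_K$. The jump measures $4\pi\omega_K$ and $4\pi\omega_K+a$ contradict \eqref{it:c2}. So $x^2=\id$ for every compact element $x$.

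Suppose next that $u,v\in G$ do not commute. Then $u$, $v$ and $uv$ are non-central, and their squares cannot all be equal to $\id$. One of them is therefore not compact, and so it has infinite order. By the first part of the proof this contradicts \eqref{it:c2}. Thus \eqref{it:c3} holds.

Finally, assume \eqref{it:c3} and let $\mu_1=\nu_1$. By \cite[Theorem~8.3]{BF}, the Fourier transforms of $\mu_t$ and $\nu_t$ are $e^{t\Psi}$ and $e^{t\Psi'}$ for continuous functions $\Psi,\Psi'$ on the dual group $\widehat G$. The function $k=(\Psi-\Psi')/(2\pi\ii)$ is continuous and integer-valued, and $k(\overline\chi)=-k(\chi)$. The identity component of $\widehat G$ is the annihilator of the set of compact elements of $G$, see \cite[Theorem~24.17]{HR}. By \eqref{it:c3} it contains $\chi^2$ for every $\chi\in\widehat G$. Hence $\chi$ and $\overline\chi$ lie in the same component, so that $k(\chi)=k(\overline\chi)$ and $k=0$. This proves \eqref{it:c1}.
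\end{proof}

The corollary follows, because a connected locally compact abelian group is a product of some $\R^d$ and a compact connected group, and a compact connected abelian group of exponent two is trivial.

\section{Sharp uniqueness criteria on nilpotent groups}\label{sec:nilpotent}

In this section $G$ is a non-abelian simply connected nilpotent Lie group. Our first criterion concerns the number of jumps.

\begin{theorem}\label{thm:intensity}
Let $c>0$. All Poisson semigroups on $G$ with intensity at most $c$ are determined if and only if $c\le\pi$.
\end{theorem}

The second criterion concerns the size of the jumps. We consider weights
\begin{align}\label{eq:theta}
\theta(r)=\int_1^{\max(1,r)}\frac{\varrho(s)}s\,ds,\qquad\varrho:[1,\infty)\to[0,\infty)\text{ nondecreasing}.
\end{align}

\begin{theorem}\label{thm:tails}
Let $\theta$ be as in \eqref{eq:theta}. All L\'evy semigroups on $G$ whose L\'evy measure satisfies
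\begin{align}\label{eq:tail}
\int_{\{|g|>1\}}e^{\theta(|g|)}\,\Pi(dg)<\infty
\end{align}
are determined if and only if $\int_1^\infty\theta(r)r^{-2}dr=\infty$.
\end{theorem}

\begin{remark}
In the positive parts of both theorems nothing is assumed about the competing semigroup. For weights with $\theta(r)\sim r/(\log r)^p$, condition \eqref{eq:tail} gives uniqueness exactly when $p\le1$. Thus an exponential moment suffices, while moments of all orders do not.
\end{remark}

\subsection{Examples beyond the thresholds}

One construction proves the necessity in both theorems.

\begin{proposition}\label{prop:example}
Let $c>\pi$, and let $\theta\ge0$ be nondecreasing with $\int_1^\infty\theta(r)r^{-2}dr<\infty$. There are Poisson semigroups $(\mu_t^s)_{t\ge0}$, $s\in[-1,1]$, with intensity less than $c$ and with jump measures satisfying \eqref{eq:tail}, such that for $s\neq s'$ one has $\mu^s_t=\mu^{s'}_t$ if and only if $t$ is an integer.
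\end{proposition}

\begin{proof}
The last nonzero term of the lower central series of $\mathfrak g$ is central, so there are $X,Y\in\mathfrak g$ for which $Z=[X,Y]$ is nonzero and central. These three vectors are linearly independent. For $x=\exp X$ and $y=\exp Y$,
\begin{align}\label{eq:xyx}
x^jyx^k=\exp\left((j+k)X+Y+\tfrac{j-k}2Z\right).
\end{align}
Hence there is $K$ such that $|x^{j_1+j_2}gx^{j_3+j_4}|\le K(1+\max_i|j_i|)$ for $g\in\{\id,x,y\}$ and all integers $j_i$. Lemma~\ref{lem:bump} applies to $w(r)=\theta(K(1+r))$. For $f_1,\dots,f_4\in A_w$ and $g\in\{\id,x,y\}$, the measure
\begin{align}\label{eq:block}
|f_1[x]|*|f_2[x]|*\delta_g*|f_3[x]|*|f_4[x]|
\end{align}
integrates $e^{\theta(|\cdot|)}$, with integral at most $\prod_i\sum_j|\widehat{f_i}(j)|e^{w(|j|)}$.

Fix $c_0\in(\pi,c)$ and $z_0\in\T$ with $\Im(c_0z_0)=\pi$. Choose $\varepsilon_0$ such that the arcs $I_{\varepsilon_0}$, $z_0I_{\varepsilon_0}$ and $\overline z_0I_{\varepsilon_0}$ are pairwise disjoint. Let $R=\rho[x]$, where $\rho$ is given by Lemma~\ref{lem:bump} and is supported in $I_{\varepsilon_0}$.

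We next flatten the multiplier $c_0z$ of $c_0\delta_x$ near $z_0$ and $\overline z_0$. For $\varepsilon<\varepsilon_0/4$, take the piecewise linear function equal to $1$ on $z_0I_{2\varepsilon}$ and to $0$ outside $z_0I_{3\varepsilon}$, and convolve it with a probability density in $A_w$ supported in $I_\varepsilon$. The resulting function $\tau\in A_w$ equals $1$ on $z_0I_\varepsilon$, is supported in $z_0I_{4\varepsilon}$, and satisfies $0\le\tau\le1$ and $|\tau'|\le1/\varepsilon$. Put
\begin{align*}
h(z)=c_0(z_0-z)\tau(z),\qquad a=(h+h^\sharp)[x].
\end{align*}
Then $a$ is real. Since $|h|\le4c_0\varepsilon$ and $|h'|\le5c_0\mathbf 1_{z_0I_{4\varepsilon}}$, \eqref{eq:wiener} gives $\|a\|\le C\sqrt\varepsilon$. The multiplier $c_0z+h+h^\sharp$ of $c_0\delta_x+a$ equals $c_0z_0$ on $z_0I_\varepsilon$ and $c_0\overline z_0$ on $\overline z_0I_\varepsilon$.

Choose nonzero $\phi,\psi\in A_w$ with disjoint supports in $z_0I_\varepsilon$, and let
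\begin{align*}
n=\phi[x]*\delta_y*\psi^\sharp[x].
\end{align*}
The points \eqref{eq:xyx} are pairwise distinct, so $n\ne0$. From the supports of the multipliers we read off that $R*n=n*R=0$, $n*n=n*\overline n=0$, and
\begin{align*}
(c_0\delta_x+a)*n=c_0z_0\,n,\qquad n*(c_0\delta_x+a)=c_0\overline z_0\,n.
\end{align*}
We have $c_0z_0-c_0\overline z_0=2\pi\ii$. After rescaling $\phi$, Theorem~\ref{thm:intertwining} applies with $L=c_0(T_{\delta_x}-I)$ and $m=|a|+4\pi|n|$. It gives Poisson semigroups with jump measures $c_0\delta_x+\eta_s$, which agree exactly at integer times.

The mass of $c_0\delta_x+\eta_s$ is at most $c_0+\|R\|^2\|m\|+\|a\|$. Since $R$ does not depend on $\varepsilon$, this is less than $c$ if we take first $\varepsilon$ and then $\|n\|$ small. Moreover,
\begin{align*}
\eta_s\le2R*m*R,\qquad m\le2c_0|\tau[x]|*(\delta+\delta_x)+4\pi|\phi[x]|*\delta_y*|\psi^\sharp[x]|.
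\end{align*}
So $\eta_s$ is dominated by a finite linear combination of measures of the form \eqref{eq:block}, and \eqref{eq:tail} follows.
\end{proof}

\begin{corollary}
There are probability measures $\sigma_k\to\delta$ on $G$ such that $\sigma_k^{*k}$ does not depend on $k$, while $\sigma_k^{*\lfloor kt\rfloor}$ does not converge weakly for any non-integer $t>0$.
\end{corollary}

\begin{proof}
Take $\sigma_k=\mu^0_{1/k}$ for even $k$ and $\sigma_k=\mu^1_{1/k}$ for odd $k$.
\end{proof}

\begin{corollary}
The time-one law of any L\'evy semigroup on $G$ is a weak limit of measures each having a continuum of embeddings.
\end{corollary}

\begin{proof}
Since $e^{-k}\Exp(k\mu_{1/k})\to\mu_1$ weakly, it suffices to consider a Poisson semigroup, say with jump measure $\xi$. Keep all functions on $\T$ in the proof of Proposition~\ref{prop:example} fixed, and replace $X,Y$ by $rX,rY$ with $r>0$. The measure $\xi_r=\|R\|^{-2}R*\xi*R$ annihilates $n$ on both sides. Hence Theorem~\ref{thm:intertwining} also applies when $L$ is the Poisson generator with jump measure $\xi_r+c_0\delta_x$. As $r\to0$, the jump measure $\xi_r+c_0\delta_x+\eta_0$ converges weakly to $\xi$ plus a multiple of $\delta$. The time-one laws then converge term by term in the exponential series.
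\end{proof}

\subsection{Uniqueness for small intensity}

We need two lemmas. The first uses the Fourier transform in a central variable.

\begin{lemma}\label{lem:idempotent}
Let $H$ be a simply connected nilpotent Lie group. If $p\in M(H)$ satisfies $p*p=p$ and $p(H)=0$, then $p=0$.
\end{lemma}

\begin{proof}
We use induction on $\dim H$, the case $\dim H=0$ being trivial. Let $H'$ be the quotient of $H$ by a central one-parameter subgroup. We can write $H=H'\times\R$ with product $(u,v)(u',v')=(uu',v+v'+\omega(u,u'))$ for a continuous function $\omega$. For $\lambda\in\R$ define $p^\lambda\in M(H')$ by $p^\lambda(E)=\int_{E\times\R}e^{\ii\lambda v}\,p(du,dv)$. The identity $p*p=p$ gives
\begin{align*}
p^\lambda(E)=\iint\mathbf 1_E(uu')\,e^{\ii\lambda\omega(u,u')}\,p^\lambda(du)\,p^\lambda(du').
\end{align*}
Thus $\|p^\lambda\|\le\|p^\lambda\|^2$, and so either $p^\lambda=0$ or $\|p^\lambda\|\ge1$. The map $\lambda\mapsto p^\lambda$ is norm continuous by dominated convergence, and $p^0=0$ by the induction hypothesis. Hence $p^\lambda=0$ for all $\lambda$, that is, $p=0$.
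\end{proof}

\begin{lemma}\label{lem:commutator}
Let $\eta\in M(G)$ be positive with $\eta(G)=\pi$. If $n\in M(G)$ and $\eta*n-n*\eta=2\pi\ii k\,n$ for a nonzero integer $k$, then $n=0$.
\end{lemma}

\begin{proof}
Suppose that $n\ne0$. Comparing norms gives $|k|=1$, and after conjugation we may assume that $k=1$. Put $q=\eta/\pi$. The commuting contractions $P\nu=-\ii\,q*\nu$ and $Q\nu=\ii\,\nu*q$ of $M(G)$ satisfy $\frac12(P+Q)n=n$. As in \cite{FW}, the binomial theorem gives
\begin{align*}
\left\|(P-Q)\left(\frac{P+Q}2\right)^l\right\|\le2^{-l}\sum_{j=0}^{l+1}\left|\binom l{j-1}-\binom lj\right|=2^{1-l}\binom l{\lfloor l/2\rfloor},
\end{align*}
which tends to $0$ as $l\to\infty$. Hence $Pn=Qn=n$. It follows that $|n|\le q*|n|$, and equality holds because the two sides have the same mass.

Choose a nonnegative $f\in C_0(G)$ with $|n|(f)>0$. The function $F=T_{|n|}f\in C_0(G)$ satisfies $T_qF=F$. The set where $F$ attains its positive maximum is therefore a nonempty compact set, stable under right multiplication by each $g\in\supp q$. The positive powers of such a $g$ are bounded, and so $g=\id$. Thus $\eta=\pi\delta$, which commutes with $n$. This is a contradiction.
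\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intensity}]
For $c>\pi$ we apply Proposition~\ref{prop:example} with $\theta=0$. Now let $(\mu_t)$ be a Poisson semigroup of intensity at most $\pi$. Adjusting the atom at $\id$, we write $\mu_t=e^{-\pi t}\Exp(t\eta)$ with $\eta(G)=\pi$. Let $(\nu_t)$ be a L\'evy semigroup with $\nu_1=\mu_1$.

Each $\nu_t$ commutes with $\Exp(\eta)$. So the smooth $M(G)$-valued function
\begin{align*}
u\longmapsto\Exp(u\eta)*\nu_t*\Exp(-u\eta)
\end{align*}
has period $1$. Its Fourier coefficients $n_k$ satisfy $\eta*n_k-n_k*\eta=2\pi\ii k\,n_k$. By Lemma~\ref{lem:commutator} the function is constant, which means that $\nu_t$ commutes with $\eta$.

Consequently $\gamma_t=e^{\pi t}\nu_t*\Exp(-t\eta)$ is a weakly continuous semigroup of signed measures of mass one, and $\gamma_1=\delta$. The measures $p_k=\int_0^1e^{-2\pi\ii kt}\gamma_t\,dt$ satisfy $\gamma_t*p_k=e^{2\pi\ii kt}p_k$, and hence $p_k*p_k=p_k$. For $k\ne0$ we have $p_k(G)=0$, so $p_k=0$ by Lemma~\ref{lem:idempotent}. Thus, for every $f\in C_0(G)$, the continuous periodic function $t\mapsto\gamma_t(f)$ is constant. We conclude that $\gamma_t=\delta$, that is, $\nu_t=\mu_t$.
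\end{proof}

\subsection{Uniqueness for light tails}

\begin{proof}[Proof of Theorem~\ref{thm:tails}]
If the integral converges, we apply Proposition~\ref{prop:example}. Suppose that it diverges. By Fubini's theorem $\int_1^\infty\varrho(s)s^{-2}ds=\infty$. In particular $\varrho$ is unbounded, and $e^{\theta(r)/2}$ grows faster than every power of $r$.

Let $(\mu_t)$ satisfy \eqref{eq:tail}, and let $(\nu_t)$ be a L\'evy semigroup with $\nu_1=\mu_1$. Denote by $\mathcal A'$ and $\Pi'$ the functional \eqref{eq:hunt} and the L\'evy measure of $(\nu_t)$. By Lemma~\ref{lem:moments}, both semigroups have moments of all orders, and for each polynomial $P$ the functions $\mu_t(P)$ and $\nu_t(P)$ are polynomials in $t$. They agree at all nonnegative integers, so they are equal. Differentiating at $t=0$ we get
\begin{align}\label{eq:AP}
\mathcal AP=\mathcal A'P\quad\text{for all polynomials } P.
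\end{align}
Applied to polynomials divisible by $|g|^4$, this shows that the finite measures $\Xi=|g|^4\Pi$ and $\Xi'=|g|^4\Pi'$ have the same moments.

Let $r_k=\inf\{r\ge1:\varrho(r)\ge k\}$. For $r>r_k$ we have $\theta(r)\ge k\log(r/r_k)$, and so $r^ke^{-\theta(r)}\le r_k^k$ for all $r\ge0$. Since $\Xi$ integrates $e^{\theta(|g|)/2}$, it follows that
\begin{align*}
m_{2k}:=\int_G|g|^{2k}\,\Xi(dg)\le Cr_{4k}^{2k}.
\end{align*}
On the other hand, $r_k$ is nondecreasing and
\begin{align*}
\sum_{k\ge1}\frac1{r_k}=\int_1^\infty\#\{k:r_k\le s\}\frac{ds}{s^2}\ge\int_1^\infty\frac{\varrho(s)-1}{s^2}\,ds=\infty.
\end{align*}
Hence $\sum_km_{2k}^{-1/(2k)}=\infty$. Carleman's theorem states that a finite measure on $\R$ whose even moments satisfy this condition is determined by its moments, see \cite{Akhiezer}. So $\Xi$ and $\Xi'$ have the same image under every linear functional on $\mathfrak g$. This gives $\Xi=\Xi'$ and $\Pi=\Pi'$. Now \eqref{eq:AP} for polynomials of degree at most two shows that the triples of the two semigroups coincide.
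\end{proof}

\section{Jump perturbations of the sub-Laplacian on Carnot groups}\label{sec:carnot}

The examples above are discrete measures. We now show that non-uniqueness persists in the presence of a hypoelliptic diffusion. Let $G$ be a Carnot group of step at least $2$, let $Z_1,\dots,Z_d$ be a basis of its horizontal layer $\mathcal H$, viewed as left-invariant vector fields, and let $\Delta_{\mathcal H}=\sum_jZ_j^2$. We identify integrable functions with measures by means of a Haar measure. We denote by $(\mathsf q_t)$ the heat semigroup of $\Delta_{\mathcal H}$ and by $L$ its generator on $C_0(G)$.

\begin{theorem}\label{thm:carnot}
There are nonnegative Schwartz functions $\eta_s$ on $G$, $s\in[-1,1]$, such that the L\'evy semigroups generated by the operators
\begin{align*}
f\longmapsto Lf+\int_G\left(f(\cdot\,h)-f\right)\eta_s(h)\,dh
\end{align*}
agree at all integer times and are pairwise different at all other times. Their laws are absolutely continuous for $t>0$.
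\end{theorem}

In place of the Laguerre projections used in \cite{GS} for step $2$, we use smooth spectral multipliers, which are available in every step. The operators $T_\mu$ also act on $L^2(G)$, where $\Delta_{\mathcal H}$ is self-adjoint. By Hulanicki's theorem \cite{Hulanicki}, for each real $F\in C_c^\infty(\R)$ there is a real Schwartz function $k_F$ on $G$ with $F(-\Delta_{\mathcal H})=T_{k_F}$. In particular $k_F*k_H=k_{FH}$.

\begin{lemma}\label{lem:carnot}
Let $x\ne\id$ be central. There are $y\in G$, real $F,H\in C_c^\infty(\R)$ with disjoint supports, and $\phi\in C^\infty(\T)$ supported in $\{\Im z>0\}$, such that
\begin{align}\label{eq:n_carnot}
n:=\phi[x]*k_F*\delta_y*k_H\ne0.
\end{align}
\end{lemma}

\begin{proof}
Choose $i,j$ with $[Z_i,Z_j]\ne0$, and let $y=\exp Z_i$. Then $\Ad_yZ_j\notin\mathcal H$, so the principal symbols of $\sum_l(\Ad_yZ_l)^2$ and $\Delta_{\mathcal H}$ are different. Hence the unitary operator $T_{\delta_y}$ does not commute with $\Delta_{\mathcal H}$.

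Let $E$ be the spectral measure of $-\Delta_{\mathcal H}$. Suppose that $k_F*\delta_y*k_H=0$ whenever $F$ and $H$ have disjoint supports. Then $E(K)T_{\delta_y}E(K')=0$ for all disjoint compact sets $K,K'\subset\R$. Letting one of these sets increase to the complement of the other, we find that $T_{\delta_y}$ commutes with every $E(K)$, a contradiction. So $k:=k_F*\delta_y*k_H\ne0$ for some such $F$ and $H$.

Suppose that $\phi[x]*k=0$ for all $\phi$ supported in $\{\Im z>0\}$. Since $k$ is real, the same then holds for all $\phi$ supported in $\{\Im z<0\}$. The unitary operator $T_{\delta_x}$ has no eigenvalues on $L^2(G)$, because the modulus of an eigenfunction would be periodic. Its spectral measure therefore vanishes on $\{\pm1\}$, and we obtain $T_k=0$. This contradiction proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:carnot}]
Let $n$ be as in \eqref{eq:n_carnot}, rescaled so that $\|n\|\le1/8$. Since $x$ is central and $FH=0$, we have $n*n=n*\overline n=0$. Choose real $F_1,F_2\in C_c^\infty(\R)$ such that $F_1(u)=u$ on $\supp F\cup\supp H$, $F_2=1$ on $\supp F$, and $F_2=0$ on $\supp H$. Choose $h\in C^\infty(\T)$ with $h=h^\sharp$ and $h=2\pi\ii$ on $\supp\phi$, and define the real measure
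\begin{align*}
a=k_{F_1}+h[x]*k_{F_2}.
\end{align*}
The spectral theorem gives $\mathsf q_t*k_F=\Exp(-tk_{F_1})*k_F$ and $k_H*\mathsf q_t=k_H*\Exp(-tk_{F_1})$. The right-hand sides are differentiable in $M(G)$. Hence $T_n$ maps $C_0(G)$ into $\mathcal D(L)$, and
\begin{align*}
(L+T_{k_{F_1}})T_n=0\ \text{ on } C_0(G),\qquad T_n(L+T_{k_{F_1}})=0\ \text{ on }\mathcal D(L).
\end{align*}
Also $h[x]*k_{F_2}*n=2\pi\ii\,n$ and $n*h[x]*k_{F_2}=0$. Thus hypothesis \eqref{it:eigen} of Theorem~\ref{thm:intertwining} holds with $\alpha=2\pi\ii$ and $\beta=0$. By Lemma~\ref{lem:bump} there is $\rho$ with $\rho\phi=0$ and $R:=\rho[x]\ge\delta$. As $R$ is central, hypothesis \eqref{it:ann} holds as well.

Central translations are Euclidean translations in exponential coordinates, so convolution with $\phi[x]$, $h[x]$ or $R$ preserves the Schwartz class. In particular $a$ and $n$ are Schwartz functions. Let $m$ be the Euclidean convolution of the function
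\begin{align*}
g\longmapsto\sup_{|g'-g|\le1}\left(|a(g')|+4\pi|n(g')|\right)
\end{align*}
with a smooth probability density supported in the unit ball. Then $m$ is a Schwartz function and $m\ge|a|+4\pi|n|$. Theorem~\ref{thm:intertwining} now gives the required functions $\eta_s=R*m*R+a+sV$. Absolute continuity follows from \eqref{eq:dyson}, since $\mathsf q_t$ is absolutely continuous for $t>0$.
\end{proof}

\appendix

\section{Moments of L\'evy semigroups on nilpotent groups}\label{sec:appendix}

Let $G$ be a simply connected nilpotent Lie group. The first assertion below is a case of Siebert's results on submultiplicative functions \cite{Siebert}. We include a proof for the reader's convenience.

\begin{lemma}\label{lem:moments}
Let $(\mu_t)$ be a L\'evy semigroup on $G$. The measure $\mu_1$ has moments of all orders if and only if the restriction of $\Pi$ to $\{|g|>1\}$ does. In that case, for every polynomial $P$ on $G$, the function $t\mapsto\mu_t(P)$ is a polynomial whose derivative at $0$ is $\mathcal AP$.
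\end{lemma}

\begin{proof}
Let $\ell(g)$ be one plus the distance from $\id$ to $g$ in the left-invariant Riemannian metric defined by $|\cdot|$. Then $\ell(gh)\le\ell(g)\ell(h)$ and $\ell(g^{-1})=\ell(g)$. Also $\ell(g)\le1+|g|\le C\ell(g)^C$, since in exponential coordinates the left-invariant vector fields form a triangular system with polynomial coefficients. So we may measure moments by the powers $\ell^p$, $p\ge1$.

Let $\eta$ be the restriction of $\Pi$ to $\{|g|>1\}$, and let $(\lambda_t)$ be the semigroup with triple $(\sigma,v,\Pi-\eta)$. By \eqref{eq:dyson},
\begin{align*}
\mu_1\ge e^{-\eta(G)}\int_0^1\lambda_s*\eta*\lambda_{1-s}\,ds.
\end{align*}
Using $\ell(ghk)\ge\ell(h)/(\ell(g)\ell(k))$ we obtain
\begin{align*}
\mu_1(\ell^p)\ge e^{-\eta(G)}\,\eta(\ell^p)\int_0^1\lambda_s(\ell^{-p})\lambda_{1-s}(\ell^{-p})\,ds.
\end{align*}
This proves one implication.

Conversely, let $\eta$ have moments of all orders. Suppose that $u>0$ satisfies $u(gh)\le u(g)\ell(h)^p$, and that a smooth function $f$ and its left-invariant derivatives of order at most two, in a fixed basis, are bounded by $u$. Taylor's formula along one-parameter subgroups and \eqref{eq:hunt} give
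\begin{align}\label{eq:key}
|\mathcal A(f(g\,\cdot))|\le C_p\,u(g),
\end{align}
with $C_p$ independent of $f$ and $u$. Fix a probability density $\varphi\in C_c^\infty(G)$. For $r\ge1$ put $u_r=\min(\ell^p,r)$ and $f_r=T_\varphi u_r$. Then $f_r-r\in C_c^\infty(G)$ and $f_r\ge u_r/C$, and \eqref{eq:key} applies to $f_r$ with $u=Cu_r$, uniformly in $r$. Hence $\frac d{dt}\mu_t(f_r)\le C\mu_t(f_r)$. Gronwall's lemma and the limit $r\to\infty$ give $\mu_t(\ell^p)\le Ce^{Ct}$.

Now let $P$ be a polynomial, and put $LP(g):=\mathcal A(P(g\,\cdot))$. The cutoffs $\chi_r=T_\varphi\mathbf 1_{\{\ell\le r\}}$ have uniformly bounded left-invariant derivatives, and they equal $1$ on any given compact set when $r$ is large. By \eqref{eq:key} and dominated convergence, the identity $\mu_t(f)=f(\id)+\int_0^t\mu_s(Lf)\,ds$ passes from $f=\chi_rP$ to $f=P$.

Take coordinates adapted to the lower central series of $\mathfrak g$, and give weight $j$ to the coordinates of its $j$-th quotient. By the Baker-Campbell-Hausdorff formula, $P(gh)-P(g)$ is a polynomial in $(g,h)$ whose weighted degree in $g$ is smaller than that of $P$. Since $\mathcal A$ annihilates constants, $LP$ is a polynomial of smaller weighted degree than $P$. Iterating the identity above, we get the finite sum
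\begin{align*}
\mu_t(P)=\sum_{j\ge0}\frac{t^j}{j!}\,L^jP(\id),
\end{align*}
which completes the proof.
\end{proof}

\end{document}
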